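# Bayesian Auctions with Affiliated Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller has one good and $n$ bidders with affiliated private values. She never pays a bidder and never charges more than the value of what he receives. How much more can she earn with Bayesian incentives than with dominant strategies? We show that the worst-case ratio is $\Theta(\sqrt n)$ in general and $\Theta(\sqrt{\log n})$ when bidders are symmetric. In both cases an English auction followed by a final offer attains the guarantee. The results need no regularity, hazard-rate, or boundedness assumption. We also determine the order of the value of concealing an affiliated signal from a single buyer.

## 1 Introduction

Correlation helps a seller. When a bidder's value shapes his beliefs about his rivals, their bids can be used to check his report. Crémer and McLean (1988) show that such checks can extract the entire surplus. Their mechanism relies on side bets, however, and ordinary auctions have none: losers pay nothing, and the winner pays between zero and his bid.

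Once side bets are excluded, how much are the bidders' beliefs still worth? Fu, Liaw, Lu, and Tang (2018) give two answers. If each bidder's value is regular conditional on every profile of rival values, the best Bayesian auction earns at most five times as much as a dominant-strategy auction. For arbitrary distributions the ratio is unbounded. Neither answer covers the standard model of correlated values, in which values are affiliated and otherwise unrestricted (Milgrom and Weber 1982). To our knowledge, it has been open whether the ratio is bounded in that model, even with two bidders.

Our main result (Theorem 1) bounds the ratio by $O(\sqrt n)$, and by $O(\sqrt{\log n})$ when bidders are symmetric. A converse (Proposition 1) shows that both orders are attained. Affiliation therefore keeps the gain from Bayesian incentives bounded in any market of fixed size. It does not keep the gain bounded uniformly over market sizes, even under symmetry.

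The intuition starts from downward deviations. A high type can imitate a much lower type at a price that matters little to him. To collect revenue from many scales of value, the seller must either keep raising the probability of winning, which she can do only by a limited total amount, or exploit differences in beliefs between neighboring scales. Her gain is thus governed by how far beliefs travel as the value rises.

Beliefs that travel far need not end up far apart. If they did, the rivals' values would reveal the bidder's scale, and a dominant-strategy auction could price accordingly. Our main technical result, the ***length theorem*** (Theorem 2), bounds how far affiliated beliefs can travel before they become statistically distinguishable. Its proof has two ingredients. The first represents all the beliefs by independent Gaussian scores that move monotonically with the bidder's value. The second is a single bounded function of these scores that detects every monotone change in beliefs.

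### 1.1 Related Literature

Lopomo (1998, 2001) and Roughgarden and Talgam-Cohen (2013) prove that the English auction with a suitable reserve is optimal under affiliation and further distributional assumptions, within classes of mechanisms narrower than the Bayesian class. Ronen (2001) shows that the lookahead auction earns half of the optimal dominant-strategy revenue under any correlation. Chawla, Fu, and Karlin (2014) extend that guarantee to matroids. We use Ronen's auction but compare it with all Bayesian mechanisms without side bets.

The closest paper is Fu et al. (2018), whose benchmark we adopt. Their upper bound uses Lagrangian duality and regularity. Their irregular example attaches one signal bit to each value, and our Example 1 is an affiliated variant with weak signals.

Several of our tools are classical. The scores come from the transformation of Rosenblatt (1952) and the hazard construction of Norros (1986) and Shaked and Shanthikumar (1987). Haghpanah and Hartline (2021) and Yang (2021) pair monotone representations by independent noise with downward incentive constraints in single-agent screening. Our maximal inequality adapts the demimartingale argument of Newman and Wright (1982). The general case of Lemma 4 is a Gaussian form of the known correlation between monotone functions and majority (Blum, Burch, and Langford 1998).

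Section 2 gives the model and Section 3 the results. Section 4 proves the upper bounds, Section 5 gives an application, and Section 6 concludes. Appendix A contains the remaining proofs.

## 2 Model

There are $n\ge2$ risk-neutral bidders with quasilinear utility. Bidder $i$ privately knows his value $v_i$, which lies in a Borel set $V_i\subseteq\mathbb R_+$. The profile $\mathbf v$ has a density $f$ with respect to a product of $\sigma$-finite measures, so discrete and continuous values are both allowed. Values are ***affiliated*** if
$$f(\mathbf v)f(\mathbf v')\le f(\mathbf v\wedge\mathbf v')\,f(\mathbf v\vee\mathbf v')\qquad\text{for all }\mathbf v,\mathbf v',$$
where $\wedge$ and $\vee$ are the componentwise minimum and maximum. They are ***symmetric*** if their law is invariant under permutations of the bidders.

A ***scale*** is an interval $[2^j,2^{j+1})$ with $j\in\mathbb Z$. Let $K\le\infty$ be the number of scales that contain some bidder's value with positive probability. If values lie in $[1,H]$, then $K\le1+\log_2H$.

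A ***mechanism*** consists of measurable winning probabilities $x_i\ge0$ and expected payments $p_i$ such that, at every profile of reports,
$$\sum_i x_i(\mathbf v)\le1,\qquad 0\le p_i(\mathbf v)\le v_ix_i(\mathbf v).\tag{1}$$
Let $\mathrm{BRev}$ be the supremum of expected revenue over mechanisms in which truthful reporting is a Bayes–Nash equilibrium. Let $\mathrm{DRev}$ be the supremum over those in which it is a dominant strategy.

A ***lookahead auction*** selects the highest bidder $i$, breaking ties in a fixed order, and offers him a price that depends only on $\mathbf v_{-i}$ and is at least $\max_{j\ne i}v_j$. It can be run as an English auction followed by a take-it-or-leave-it offer to the last remaining bidder. Let $\mathrm{LRev}$ be the supremum of its revenue. Then
$$\mathbb E[\text{second-highest value}]\le\mathrm{LRev}\le\mathrm{DRev}\le\mathrm{BRev}.$$

Throughout, $c$, $C$, and the constants in $O(\cdot)$ are absolute unless stated otherwise.

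### 2.1 Discussion of Assumptions

**Payments.** Condition (1) combines ex post individual rationality with the absence of subsidies. By the revelation principle, it covers every equilibrium of every auction in which only the winner pays, he pays between zero and his bid, and nobody bids above his value.

**Distributions.** Affiliation restricts dependence and nothing else. Marginal and conditional distributions may have atoms, gaps, many modes, and arbitrarily heavy tails.

## 3 Main Result

**Theorem 1.** *There is a constant $C$ such that:*

*(i) If values are affiliated, then $\mathrm{BRev}\le C\sqrt{\min\{n,K\}}\cdot\mathrm{LRev}$.*

*(ii) If they are also symmetric, then $\mathrm{BRev}\le C\sqrt{\min\{\log n,K\}}\cdot\mathrm{LRev}$.*

The constant from our proof is large, and we have not tried to optimize it. The orders are exact, even if the lookahead auction is replaced by the best dominant-strategy auction.

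**Proposition 1 (Converse).** *There is a constant $c>0$ such that, for every $n\ge2$ and $K\ge1$, there exist finitely supported distributions on at most $K$ scales, with $\mathrm{DRev}>0$, that are:*

*(i) affiliated, with $\mathrm{BRev}\ge c\sqrt{\min\{n,K\}}\cdot\mathrm{DRev}$;*

*(ii) symmetric and affiliated, with $\mathrm{BRev}\ge c\sqrt{\min\{\log n,K\}}\cdot\mathrm{DRev}$.*

### 3.1 Discussion of Intuition

The following example shows where the square root comes from. With the rivals' reports fixed, a posted price is optimal for a single bidder (Myerson 1981). So for finitely supported distributions,
$$\mathrm{DRev}\le\sum_i\sum_{\mathbf v_{-i}}\max_t\;t\,\mathbb P(v_i\ge t,\ \mathbf v_{-i}).\tag{2}$$

**Example 1 (One weak signal for each scale).** Let $2\le r\le n-1$ and $\delta=r^{-1/2}$. Bidder 1 has value $2^k$ with probability $b\,2^{-k}$ for $k=1,\dots,r$, where $b\ge1$ normalizes. Given $k$, the bits $s_1,\dots,s_r$ are independent, with
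$$P_k(s_j=1)=\begin{cases}(1+\delta)/2&\text{if }j<k,\\ 1/2&\text{if }j\ge k.\end{cases}$$
Bidder $j+1$ has value $1+s_j/2$, and any other bidder has value $1$. The density is a product of affiliated functions of the pairs $(k,s_j)$, so it is affiliated.

When bidder 1 reports $2^k$, sell to him at price $\delta2^k$ if $s_k=0$, and otherwise keep the good. Truthful reporting gives him $(1-\delta)2^k/2$. A lower report wins with probability only $(1-\delta)/2$. A higher report wins with probability $1/2$ at a higher price. The mechanism is therefore Bayesian incentive compatible, and it earns $br\delta/2=b\sqrt r/2$.

The bits reveal little about $k$. Indeed,
$$\Big(\sum_s\sqrt{P_1(s)P_r(s)}\Big)^2=\Big(\frac{1+\sqrt{1-\delta^2}}2\Big)^{r-1}\ge\Big(1-\frac{\delta^2}2\Big)^{r-1}\ge\frac12 .$$
Lemma 1(iii) below then gives $\sum_s\max_kP_k(s)\le6$. In (2), bidder 1 contributes at most $2b\sum_s\max_kP_k(s)\le12b$, and by (1) the others together pay at most $3/2$. Hence $\mathrm{BRev}/\mathrm{DRev}\ge\sqrt r/28$. ∎

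Here beliefs take about $r$ orthogonal steps of size about $r^{-1/2}$. The path has length of order $\sqrt r$, while its endpoints remain hard to distinguish. Under symmetry the rivals' identities carry no information. The nearly orthogonal directions are then the numbers of rivals above geometrically spaced quantiles, and there are about $\log n$ of them.

## 4 Proof of the Main Result

Section 4.1 organizes a bidder's beliefs into a chain. Section 4.2 bounds his payments by the length of that chain. Section 4.3 bounds the length, and Section 4.4 constructs the prices.

We use three published inequalities.

- ***Four functions theorem*** (Ahlswede and Daykin 1978; Karlin and Rinott 1980). Let $g_1,\dots,g_4\ge0$ be measurable on $\mathbb R^d$ with $g_1(s)g_2(s')\le g_3(s\wedge s')g_4(s\vee s')$. Then $\int g_1\int g_2\le\int g_3\int g_4$ under any $\sigma$-finite product measure. In particular, integrating out coordinates preserves affiliation.
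- ***Harris's inequality*** (Harris 1960). Bounded nondecreasing functions of independent real random variables have nonnegative covariance.
- ***Gaussian $L^1$ Poincaré inequality*** (Pisier 1986). If $Y$ is a standard Gaussian vector and $u$ is Lipschitz, then $\mathbb E|u(Y)-\mathbb Eu(Y)|\le\sqrt{\pi/2}\;\mathbb E\|\nabla u(Y)\|$.

### 4.1 Affiliated Chains

A ***grid*** is a product of finite subsets of $\mathbb R$. Distributions $Q_1,\dots,Q_N$ on a grid form an ***affiliated chain*** if
$$Q_j(s)Q_k(s')\le Q_j(s\wedge s')\,Q_k(s\vee s')\qquad\text{for all }j\le k\text{ and all }s,s'.\tag{3}$$
We use the same term for densities on $\mathbb R^d$. Replacing $s$ by $-s$ and reversing the indices gives another affiliated chain, called the ***reflected chain***. Write
$$\mathrm{TV}(P,Q)=\sup_A|P(A)-Q(A)|,\qquad\rho(P,Q)=\sum_s\sqrt{P(s)Q(s)}.$$

**Lemma 1.** *Every affiliated chain on a grid satisfies:*

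*(i) $\mathrm{TV}(Q_j,Q_k)\le\mathrm{TV}(Q_1,Q_N)$ for all $j,k$;*

*(ii) $\rho(Q_j,Q_l)\le\rho(Q_j,Q_k)\,\rho(Q_k,Q_l)$ for $j\le k\le l$;*

*(iii) $\rho(Q_1,Q_N)\sum_s\max_kQ_k(s)\le4$.*

The proof is in Appendix A.1.

Now fix a bidder and drop his index. Write $v$ for his value, $s\in\mathbb R^d$ for the values of his $d=n-1$ rivals, and $m=\max_js_j$. We ignore the null set of types whose marginal density is zero or infinite.

Let $\alpha(v)=\mathbb P(m<v\mid v)$. When $\alpha(v)>0$, let $Q_v$ be the law of $s$ given $v$ and $m<v$. For a scale $I$, let
$$w_I=(\min I)\,\mathbb P(v\in I,\ m<v).$$
We consider only scales with $w_I>0$, and let $Q_I$ be the law of $s$ given $v\in I$ and $m<v$.

To ***coarsen*** these laws, partition each coordinate into the same finitely many intervals and regard the cells as points of a grid. Total variation distance is the supremum of its coarsened values.

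Take any increasing list of disjoint scales and single types. After coarsening, the associated laws form an affiliated chain. To see this, note that $\{(v,s):m<v\}$ is closed under $\wedge$ and $\vee$, so $f\cdot\mathbf 1\{m<v\}$ is affiliated. Integrating over cells and scales with the four functions theorem gives (3). If values are symmetric, each $Q_I$ is symmetric too.

### 4.2 Rent Lemma

Fix a Bayesian incentive compatible mechanism. For a type with $\alpha(v)>0$, define
$$\pi(v)=\mathbb E_{Q_v}\frac{p(v,s)}v,\qquad u(v)=\mathbb E_{Q_v}\Big[x(v,s)-\frac{p(v,s)}v\Big],\qquad \ell(v)=\frac{\mathbb E[x\,\mathbf 1\{m\ge v\}\mid v]}{\alpha(v)}.$$
By (1), $\pi,u\ge0$ and $\pi+u\le1$. Also by (1), the type's interim payment is at most $v\alpha(\pi+\ell)$, and his interim utility is at most $v\alpha(u+\ell)$.

Call $v$ ***profitable*** if $\pi(v)>4\ell(v)$. Let $\pi_I$ be the supremum of $\pi$ over the profitable types in $I$, or $0$ if there are none.

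**Lemma 2.** *The bidder's expected payment satisfies*
$$\mathbb E[p]\le5\,\mathbb E[vx\,\mathbf 1\{m\ge v\}]+2\sum_Iw_I\pi_I.\tag{4}$$
*Moreover, for any scales $I_1<\dots<I_N$,*
$$\sum_{k=1}^N\pi_{I_k}\le10+16\sum_{k=1}^{N-1}\mathrm{TV}(Q_{I_k},Q_{I_{k+1}}).\tag{5}$$

*Proof.* An unprofitable type pays at most $5v\alpha\ell$. A profitable type in $I$ pays at most $v\alpha\ell+2(\min I)\alpha\pi_I$. A type with $\alpha=0$ pays at most $\mathbb E[vx\mathbf 1\{m\ge v\}\mid v]$. Integrating gives (4).

Let $v$ and $v'\ge2v$ be profitable. If $v'$ reports $v$, his payoff is nonnegative at every $s$, so we may discard the event $m\ge v'$. Dividing his incentive constraint by $v'\alpha(v')$ gives
$$u(v')+\ell(v')\ge\mathbb E_{Q_{v'}}\Big[x(v,s)-\frac{p(v,s)}{v'}\Big]\ge u(v)+\frac{\pi(v)}2-\mathrm{TV}(Q_v,Q_{v'}).$$
The second inequality holds because the integrand lies in $[0,1]$ and $v/v'\le1/2$.

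Take profitable types $t_1<\dots<t_h$, each at least twice the previous one. Sum the last inequality over consecutive pairs, and use $\ell<\pi/4$ and $u(t_h)+\pi(t_h)\le1$. This yields
$$\sum_{j=1}^h\pi(t_j)\le4+4\sum_{j<h}\mathrm{TV}(Q_{t_j},Q_{t_{j+1}}).\tag{6}$$

Now fix a parity. For each $k$ of that parity with $1<k<N$, choose a profitable type in $I_k$ if there is one. These types are spaced as (6) requires. Write $\Delta_k=\mathrm{TV}(Q_{I_k},Q_{I_{k+1}})$. For consecutive choices $t\in I_k$ and $t'\in I_{k'}$, Lemma 1(i), applied to every coarsening, gives
$$\mathrm{TV}(Q_t,Q_{t'})\le\mathrm{TV}(Q_{I_{k-1}},Q_{I_{k'+1}})\le\Delta_{k-1}+\dots+\Delta_{k'}.$$
Each $\Delta_k$ appears in at most two of these sums. Taking suprema over the chosen types, each parity contributes at most $4+8\sum_k\Delta_k$ to the left side of (5). The two end scales contribute at most $2$. ∎

### 4.3 Length Theorem

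**Theorem 2 (Length).** *Let $Q_1,\dots,Q_N$ be an affiliated chain on a grid in $\mathbb R^d$ with $\rho(Q_1,Q_N)\ge1/5$. Then*
$$\sum_{k<N}\mathrm{TV}(Q_k,Q_{k+1})\le C\sqrt{\min\{d,N\}}.$$
*If every $Q_k$ is symmetric, then $d$ can be replaced by $\log 2d$.*

Let $\Phi$ be the standard normal distribution function. For $z\in\mathbb R^d$, define
$$\chi(t)=-\log\Phi(-t),\qquad S_j(z)=\sum_{i\le j}\frac{\chi(z_i)}{d+1-i}\qquad(j=1,\dots,d).$$
The function $\chi$ is increasing and convex, and it maps a standard normal variable to a standard exponential one. Thus $S$ is Rényi's representation of exponential order statistics.

A measurable set $A\subseteq\mathbb R^d$ is ***upper*** if $z\in A$ and $z'\ge z$ imply $z'\in A$. It is ***$S$-upper*** if $z\in A$ and $S(z')\ge S(z)$ imply $z'\in A$. Every $S$-upper set is upper.

**Lemma 3 (Monotone scores).** *Let $f_1,f_2,\dots$ be an affiliated chain of finite mixtures of Gaussian densities. There are maps $Z^k:\mathbb R^d\to\mathbb R^d$, defined almost everywhere, such that:*

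*(i) $Z^k$ is standard Gaussian under $f_k$;*

*(ii) $Z^{k+1}\le Z^k$;*

*(iii) every upper set equals $\{Z^k\in A\}$ for some upper set $A$.*

*If the densities are symmetric, there are maps satisfying (i) and (ii) such that every symmetric upper set equals, up to a null set, $\{Z^k\in A\}$ for some $S$-upper set $A$.*

**Lemma 4 (Universal test).** *Let $Z$ be standard Gaussian in $\mathbb R^d$. There is a nondecreasing $\sigma:\mathbb R^d\to[-1,1]$ such that*
$$\operatorname{Cov}\big(\mathbf 1_A(Z),\sigma(Z)\big)\ge\mathbb P(Z\in A)/\lambda$$
*for all upper sets $A$ of probability at most $1/2$, with $\lambda=6\sqrt d$. For $S$-upper sets, another such $\sigma$ achieves $\lambda=O(\sqrt{\log2d})$.*

The proofs are in Appendices A.2 and A.3.

*Proof of Theorem 2.* By Cauchy–Schwarz, $\mathrm{TV}^2\le1-\rho^2\le2\log(1/\rho)$. Lemma 1(ii) then gives $\sum_k\mathrm{TV}(Q_k,Q_{k+1})^2\le2\log5$, so the length is at most $2\sqrt N$. It remains to bound the length by $O(\lambda)$.

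**Step 1.** Add independent $N(0,\tau^2)$ noise to each coordinate of $s\sim Q_k$, and call the resulting density $q_k$. The Gaussian kernel is affiliated, so $(q_k)$ is an affiliated chain, and symmetry is preserved. The total variation distances converge to the original ones as $\tau\to0$, so it suffices to bound the length of $(q_k)$. By Lemma 1(iii),
$$\int\max_kq_k\le\sum_s\max_kQ_k(s)\le20.\tag{7}$$

Set
$$f_k=\frac{q_k+q_{k+1}}2,\qquad g_k=\frac{q_{k+1}-q_k}{f_k}.$$
The $f_k$ form an affiliated chain. For distinct indices this follows by expanding the product in (3), and for equal indices it follows from the four functions theorem. The function $g_k$ is bounded and nondecreasing, has mean zero under $f_k$, and is symmetric in the symmetric case. If $\theta_k$ is a median of $g_k$ under $f_k$, then
$$\mathrm{TV}(q_k,q_{k+1})=\tfrac12\mathbb E_{f_k}|g_k|\le\mathbb E_{f_k}(g_k-\theta_k)^++\mathbb E_{f_k}(\theta_k-g_k)^+.\tag{8}$$

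**Step 2.** Let $\sigma_k(s)=\sigma(Z^k(s))$, using the appropriate versions of Lemmas 3 and 4. Every level set $\{g_k>t\}$ has nonnegative covariance with $\sigma_k$, by Harris's inequality applied to the scores. For $t\ge\theta_k$, Lemma 4 applies to it. Integrating over $t$ gives
$$\int\sigma_k\,(q_{k+1}-q_k)=\operatorname{Cov}_{f_k}(g_k,\sigma_k)\ge\frac1\lambda\,\mathbb E_{f_k}(g_k-\theta_k)^+.$$

Put $\sigma_0=1$ and $\sigma_N=-1$. By Lemma 3(ii), $\sigma_0\ge\sigma_1\ge\dots\ge\sigma_N$ almost everywhere. Summation by parts gives
$$\sum_{k=1}^{N-1}\sigma_k(q_{k+1}-q_k)\le\sum_{k=1}^N(\sigma_{k-1}-\sigma_k)\,q_k\le2\max_kq_k.$$
With (7), this shows that $\sum_k\mathbb E_{f_k}(g_k-\theta_k)^+\le40\lambda$. The same argument for the reflected chain shows that $\sum_k\mathbb E_{f_k}(\theta_k-g_k)^+\le40\lambda$. By (8), the length is at most $80\lambda$. ∎

### 4.4 Construction of the Prices

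*Proof of Theorem 1.* Let $\Gamma$ denote the square root in the relevant part of the theorem. For the fixed bidder, let
$$L=\sup_{t(\cdot)\ge m}\ \mathbb E\big[t(s)\,\mathbf 1\{v\ge t(s),\ v>m\}\big].$$
These quantities sum over bidders to at most $\mathrm{LRev}$. The terms $\mathbb E[vx\mathbf 1\{m\ge v\}]$ sum to at most the expected second-highest value, because there is only one good. By (4), it suffices to prove that $\sum_Iw_I\pi_I\le O(\Gamma)L$.

Take any finite list of scales $I_1<\dots<I_N$, so that $N\le K$. Write $w_k$ and $\pi_k$ for $w_{I_k}$ and $\pi_{I_k}$. Choose a coarsening that reduces $\sum_k\mathrm{TV}(Q_{I_k},Q_{I_{k+1}})$ by at most $1$, and call the coarsened laws $Q_k$.

Split the indices into consecutive ***groups***. The first group starts at $a_1=1$. Group $j+1$ starts at the first index $a_{j+1}>a_j$ with $\rho(Q_{a_j},Q_{a_{j+1}})<1/5$. Theorem 2 applies within each group, so by (5) the $\pi_k$ in a group sum to $O(\Gamma)$. If $k_j$ maximizes $w_k$ in group $j$, then
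$$\sum_kw_k\pi_k\le O(\Gamma)\sum_jw_{k_j}.\tag{9}$$

Keep either the odd or the even groups, whichever carry at least half of $\sum_jw_{k_j}$. Given the cell containing $s$, choose a retained group $j$ for which $Q_{k_j}$ gives that cell the highest probability. Offer the price $\max\{m,\min I_{k_j}\}$.

Under $Q_{k_j}$, the probability of choosing a different retained group $j'$ is at most
$$\sum_{\text{cells}}\min\{Q_{k_j},Q_{k_{j'}}\}\le\rho(Q_{k_j},Q_{k_{j'}})\le5^{-(|j-j'|-1)},$$
by Lemma 1(ii). The total probability of error is at most $2(5^{-1}+5^{-3}+\cdots)<1/2$.

If $v\in I_{k_j}$, $m<v$, and group $j$ is chosen, the bidder buys and pays at least $\min I_{k_j}$. Hence $L\ge\frac14\sum_jw_{k_j}$. Combining this with (9) and taking the supremum over finite lists of scales completes the proof. ∎

## 5 Application: Pricing with a Concealed Signal

Fu et al. (2018) also study a seller who faces one buyer and privately observes a signal $s$ about his value. If the signal is public, she posts a price for each realization. If it is concealed, she can use any Bayesian incentive compatible rule $(x(v,s),p(v,s))$ satisfying (1). They bound the ratio of the two revenues by $3$ under conditional regularity and show that it is unbounded in general.

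**Proposition 2.** *Suppose that $s\in\mathbb R^d$ and $(v,s)$ is affiliated. The worst-case ratio of concealed-signal revenue to public-signal revenue is $\Theta(\sqrt d)$. If the law of $s$ given $v$ is symmetric, it is $\Theta(\sqrt{\log2d})$.*

*Proof.* For the upper bounds, repeat Section 4 with $m=0$. The first term of (4) vanishes, and $L$ is the public-signal revenue. The lower bounds are Example 1 and Step 1 of Appendix A.4. ∎

In particular, concealing a scalar signal with the monotone likelihood ratio property gains at most a constant factor, whatever the distribution of values.

## 6 Conclusion

Without side bets, Bayesian incentives raise revenue under affiliation by a worst-case factor of order $\sqrt n$, or $\sqrt{\log n}$ with symmetric bidders. Downward incentive constraints tie this gain to the length of the path traced by a bidder's beliefs. Affiliation limits how long the path can be before the rivals' values reveal the bidder's position on it, and at that point a final offer in an English auction can use the information.

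## Appendix A: Omitted Proofs

### A.1 Proof of Lemma 1

We record two consequences of (3) for $j\le k$.

- **(a)** $Q_j(A)\le Q_k(A)$ for every upper set $A$. This is the four functions theorem applied to $Q_j\mathbf 1_A$, $Q_k$, $Q_j$, and $Q_k\mathbf 1_A$.
- **(b)** For $t>0$, we have $Q_k\ge tQ_j$ on the smallest upper set containing $\{Q_k>tQ_j\}$. This holds because $Q_j(s')Q_k(s)\le Q_j(s)Q_k(s')$ whenever $s\le s'$.

*Part (i).* By (b) with $t=1$, we have $\mathrm{TV}(Q_j,Q_k)=Q_k(A)-Q_j(A)$ for some upper set $A$. By (a), this is at most $Q_N(A)-Q_1(A)$.

*Part (ii).* Two uses of (3) give
$$\sqrt{Q_j(s)Q_l(s)}\;Q_k(s')\le\sqrt{(Q_jQ_k)(s\wedge s')}\;\sqrt{(Q_kQ_l)(s\vee s')}.\tag{A.1}$$
Apply the four functions theorem.

*Part (iii).* Let $\bar Q=\max_kQ_k$. Take $j=1$ and $l=N$ in (A.1), maximize over $k$, and apply the four functions theorem. This gives
$$\rho(Q_1,Q_N)\sum_s\bar Q(s)\le\sum_s\sqrt{Q_1\bar Q}\;\sum_s\sqrt{\bar Q\,Q_N}.$$
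We show that the first factor on the right is at most $2$. The second is then at most $2$ by reflection.

Fix $t>0$. Let $E_0=\emptyset$, and let $E_k$ be the smallest upper set containing $\bigcup_{j\le k}\{Q_j>tQ_1\}$. By (b) and then (a),
$$tQ_1(E_N)\le\sum_kQ_k(E_k\setminus E_{k-1})\le Q_1(E_1)+\sum_{k\ge2}\big[Q_k(E_k)-Q_{k-1}(E_{k-1})\big]\le1.$$
Thus $Q_1(\bar Q>tQ_1)\le1/t$, and
$$\sum_s\sqrt{Q_1\bar Q}=\mathbb E_{Q_1}\sqrt{\bar Q/Q_1}\le1+\int_1^\infty t^{-2}\,dt=2.\qquad∎$$

### A.2 Proof of Lemma 3

**A comparison of conditional laws.** Fix $k\le k'$ and a coordinate $i$. Condition every other coordinate $l$ to lie in $J_l$ under $f_k$ and in $J_l'$ under $f_{k'}$. Suppose that for each $l$ one of the following holds:

- $J_l=J_l'$ is an interval;
- $J_l$ is a point lying weakly below every element of the point or interval $J_l'$.

Apply the four functions theorem to the coordinates of the first kind, and integrate over the remaining intervals $J'_l$. The conditional densities $\varphi,\varphi'$ of $s_i$ then satisfy $\varphi(t')\varphi'(t)\le\varphi(t)\varphi'(t')$ for $t\le t'$. So the second law has a weakly lower distribution function and a weakly lower hazard rate.

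**General case.** Let $Z_i^k(s)=\Phi^{-1}\big(F_k(s_i\mid s_1,\dots,s_{i-1})\big)$, where $F_k$ is the conditional distribution function under $f_k$. This defines a homeomorphism of $\mathbb R^d$ satisfying (i). The comparison gives (ii). With $k=k'$, it also shows by induction on $i$ that the inverse of $Z^k$ is nondecreasing, which gives (iii).

**Symmetric case.** Let $y_1<\dots<y_d$ be the sorted coordinates of $s$, and put $y_0=-\infty$. For $y_{j-1}<t\le y_j$, let $\eta^k_y(t)$ be the hazard rate at $t$ of coordinate $d$ under $f_k$, given that

- the first $j-1$ coordinates equal $y_1,\dots,y_{j-1}$, and
- coordinates $j,\dots,d-1$ exceed $t$.

By symmetry, the $j$th order statistic has hazard rate $(d+1-j)\eta_y^k(t)$ given the earlier ones. The integrated hazards
$$E_j=(d+1-j)\int_{y_{j-1}}^{y_j}\eta^k_y(t)\,dt$$
are therefore independent standard exponential variables. Since $f_k$ is positive and continuous, $y\mapsto E$ is a homeomorphism onto $(0,\infty)^d$.

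Set $Z_j^k=\chi^{-1}(E_j)$. Then (i) holds, and the comparison gives (ii). Moreover,
$$S_j(Z^k(y))=\int_{-\infty}^{y_j}\eta^k_y(t)\,dt.$$

It remains to show that $S(Z^k(y))\le S(Z^k(y'))$ implies $y\le y'$. Suppose not, and let $j$ be the first index with $y_j>y_j'$. Fix $t<y_j'$. Any $y_i'<t$ has $i<j$ and hence $y_i\le y_i'$. Any other $y_i<t$ lies below $(t,\infty)$. The comparison therefore gives $\eta^k_y(t)\ge\eta^k_{y'}(t)$. Since hazard rates are positive,
$$S_j(Z^k(y))>\int_{-\infty}^{y_j'}\eta^k_y\ge\int_{-\infty}^{y_j'}\eta^k_{y'}=S_j(Z^k(y')),$$
a contradiction. So $Z^k$ maps every symmetric upper set to an $S$-upper set. ∎

### A.3 Proof of Lemma 4

All probabilities in this subsection are standard Gaussian. For a unit vector $e$ and $\kappa\ge1$, define the convex cone
$$\mathcal C(e,\kappa)=\{te+w:\ t\ge0,\ \|w\|\le t/\kappa\}.$$

**Lemma 5.** *If $A+\mathcal C(e,\kappa)\subseteq A$ and $\mathbb P(A)\le1/2$, then*
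$$\mathbb E[\mathbf 1_A(Z)\operatorname{sign}\langle Z,e\rangle]\ge\frac{\mathbb P(A)}{6\kappa}.$$

*Proof.* Assume that $A$ is nonempty. For $y\perp e$, let $\zeta(y)=\inf\{t:y+te\in A\}$. The cone condition makes $\zeta$ finite and $\kappa$-Lipschitz. The set $A$ lies between the strict and weak epigraphs of $\zeta$, so it is automatically Lebesgue measurable.

Write $Z=Y+Te$ with $Y\perp e$. Conditioning on $Y$ gives
$$\gamma:=\mathbb E[\mathbf 1_A\operatorname{sign}T]=\mathbb E\,\Phi(-|\zeta(Y)|)=\mathbb E\big|\mathbf 1_A-\mathbf 1\{\zeta(Y)<0\}\big|.$$

Let $\psi(t)=\sqrt{\pi/2}\int_t^\infty\Phi(-|r|)\,dr$. Log-concavity gives $\Phi(-t-r)\le2\Phi(-t)\Phi(-r)$ for $t,r\ge0$. It follows that $|\psi(t)-\mathbf 1\{t<0\}|\le\Phi(-|t|)$. The function $u=\psi\circ\zeta$ therefore satisfies
$$\mathbb E|\mathbf 1_A-u(Y)|\le2\gamma,\qquad\mathbb E\|\nabla u(Y)\|\le\sqrt{\pi/2}\,\kappa\gamma.$$
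By the Poincaré inequality,
$$\mathbb P(A)\le2\mathbb P(A)(1-\mathbb P(A))=\mathbb E|\mathbf 1_A-\mathbb P(A)|\le4\gamma+\tfrac\pi2\kappa\gamma\le6\kappa\gamma.\qquad∎$$

For general upper sets, take $e=(1,\dots,1)/\sqrt d$ and $\kappa=\sqrt d$. The cone lies in the nonnegative orthant, so Lemma 5 gives the first claim of Lemma 4 with $\sigma(z)=\operatorname{sign}\langle z,e\rangle$. This also proves the second claim for bounded $d$, so assume from now on that $d$ is large.

**Step 1: the direction.** Choose $T$ with $2^{T+2}\le d<2^{T+3}$. Split $\{1,\dots,d\}$ into consecutive blocks of sizes
$$1,\ 2,\ \dots,\ 2^{T-1},\quad d-2(2^T-1),\quad2^{T-1},\ \dots,\ 2,\ 1.$$
Adjacent blocks have sizes within a factor $16$ of each other. On the union of two adjacent blocks, the weights $\omega_i=1/(d+1-i)$ are also within a factor $16$ of each other.

Call a block ***long*** if its size exceeds $\log d$. The first block is not long. Set $a_i=|B|^{-1/2}$ on each long block $B$, and $a_i=1$ elsewhere. Then $\|a\|^2=O(\log d)$.

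**Step 2: the exceptional sets.** Let $h=\chi'$. This function is positive and increasing, and $h(Z_1)$ has finite moments of all orders. Consider the blocks of size greater than $(\log d)/16$.

- Let $U$ be the set of $z$ for which the average of $h(z_i)^2$ over some such block exceeds $2\,\mathbb Eh(Z_1)^2$.
- Let $D$ be the set of $z$ for which the average of $h(z_i)$ over some such block is below $\mathbb Eh(Z_1)/2$.

Both $U$ and the complement of $D$ are upper sets. Chebyshev's inequality and the geometric block sizes give $\mathbb P(U)+\mathbb P(D)=O(1/\log d)$.

**Step 3: the cone.** Fix $z\notin U\cup D$. For a long block $B$ with predecessor $B'$, Steps 1 and 2 give
$$\Big(\sum_{i\in B}\omega_i^2h(z_i)^2\Big)^{1/2}\le O(1)\sqrt{|B|}\,\max_{i\in B}\omega_i\le O(1)\sum_{i\in B'}\omega_ih(z_i)a_i.$$
The gradient of $S_j$ has entries $\omega_ih(z_i)$ for $i\le j$ and zero otherwise. Bound its norm by the sum of its norms on the blocks. Use the last display for each long block meeting $\{1,\dots,j\}$, whose predecessor lies entirely in $\{1,\dots,j\}$. On the other blocks, bound the Euclidean norm by the sum of the entries. For a constant $C_1\ge1$, we obtain
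$$\|\nabla S_j(z)\|\le C_1\langle\nabla S_j(z),a\rangle\qquad\text{for all }j.$$

Let $e=a/\|a\|$, $\kappa=C_1\|a\|=O(\sqrt{\log d})$, and $\mathcal C=\mathcal C(e,\kappa)$. Then $\langle\nabla S_j(z),y\rangle\ge0$ for every $y\in\mathcal C$. Since each $S_j$ is convex,
$$S(z+y)\ge S(z)\qquad\text{for all }z\notin U\cup D\text{ and }y\in\mathcal C.\tag{A.2}$$

**Step 4: the test.** Let $A$ be $S$-upper with $\mathbb P(A)\le1/2$. Put
$$A'=\big(A\setminus(U\cup D)\big)+\mathcal C,\qquad\beta=\mathbb P\big(A\cap(U\cup D)\big).$$
By (A.2), $A'\subseteq A$, and clearly $\mathbb P(A\setminus A')\le\beta$. Lemma 5 applies to $A'$, so
$$\mathbb E[\mathbf 1_A\operatorname{sign}\langle Z,e\rangle]\ge\frac{\mathbb P(A)-\beta}{6\kappa}-\beta\ge\frac{\mathbb P(A)}{6\kappa}-2\beta.$$
Harris's inequality gives $\mathbb P(A\cap D)\le\mathbb P(A)\mathbb P(D)$. Hence
$$\beta\le\operatorname{Cov}(\mathbf 1_A,\mathbf 1_U)+\mathbb P(A)\big(\mathbb P(U)+\mathbb P(D)\big).$$

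Let $\sigma(z)=\frac13\big(\operatorname{sign}\langle z,e\rangle+2\cdot\mathbf 1_U(z)\big)$. This function is nondecreasing, takes values in $[-1,1]$, and does not depend on $A$. For large $d$,
$$3\operatorname{Cov}(\mathbf 1_A,\sigma)\ge\mathbb P(A)\Big(\frac1{6\kappa}-O\Big(\frac1{\log d}\Big)\Big)\ge\frac{\mathbb P(A)}{12\kappa}.\qquad∎$$

### A.4 Proof of Proposition 1

Part (i) is Example 1 with $r=\min\{n,K\}-1$. For part (ii), let $d=n-1$ and $r=\min\{\lfloor\log_4d\rfloor,K-1\}$. In either part, if $r<2$ we give every bidder the value $1$ and take $c$ small. Assume that $r\ge2$.

**Step 1: one buyer and $d$ conditionally i.i.d. signals.** Let
$$\delta=\frac1{2\sqrt r},\qquad t_j=4^{-j},\qquad\eta_j=\frac{\delta}{\sqrt{dt_j}}.$$
Let $\mu$ be the law on $\{0,\dots,r\}$ with $\mu(u\ge j)=t_j$. For $k=1,\dots,r$, define
$$\mu_k=\mu L_k,\qquad L_k(u)=1+\sum_{j=1}^{k-1}\eta_j\big(\mathbf 1\{u\ge j\}-t_j\big),\qquad P_k=\mu_k^{\otimes d}.$$

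Since $\sum_{j<r}\eta_j\le\delta\le1/2$, each $L_k$ is positive. It is also nondecreasing, and on $\{u\ge k\}$ it equals a constant in $[1,3/2]$. It follows that
$$\frac{L_{k+1}}{L_k}=1+\frac{\eta_k(\mathbf 1\{u\ge k\}-t_k)}{L_k}$$
is nondecreasing and at most $2$. So $(P_k)$ is an affiliated chain.

Next,
$$\operatorname{Var}_\mu L_r\le\frac{\delta^2}d\sum_{j,l<r}2^{-|j-l|}\le\frac3{4d}.$$
Thus $\rho(\mu_1,\mu_r)\ge1-3/(8d)$ and $\rho(P_1,P_r)\ge5/8$. Lemma 1(iii) gives
$$\sum_s\max_kP_k(s)\le7.\tag{A.3}$$

Let $X_k$ count the signals that are at least $k$. Let $x_k$ equal $1$ when $X_k$ is below a $P_k$-median and $0$ when it is above. Choose its value at the median so that $\mathbb E_{P_k}x_k=1/2$. We claim that
$$\mathbb E_{P_l}x_k\le\tfrac12-\gamma\quad\text{for all }l>k,\qquad\text{where }\gamma=\delta/32.\tag{A.4}$$

By stochastic dominance, it suffices to take $l=k+1$. Under $P_k$ and $P_{k+1}$, the count $X_k$ is binomial with success probabilities $q\in[t_k,\frac32t_k]$ and $q'=q+\eta_kt_k(1-t_k)$. Let $R$ be the likelihood ratio of these binomial laws, which is increasing, and let $Y=X_k-dq$. Under $P_k$, using $dq\ge1$,
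$$\mathbb E[(R-1)Y]\ge\tfrac34\delta\sqrt{dt_k},\qquad\mathbb E(R-1)^2\le\Big(1+\frac{\delta^2}d\Big)^d-1\le2\delta^2,\qquad\mathbb EY^4\le4(dq)^2\le9(dt_k)^2.$$
Hölder's inequality gives
$$\big(\mathbb E[(R-1)Y]\big)^2\le\mathbb E|R-1|\,\sqrt{\mathbb E(R-1)^2\,\mathbb EY^4},$$
so $\mathbb E|R-1|\ge\delta/8$. If $R_0$ is the value of $R$ at the median, then
$$\tfrac12-\mathbb E_{P_{k+1}}x_k=\tfrac12\mathbb E|R-R_0|\ge\tfrac14\mathbb E|R-1|\ge\gamma.$$
This proves (A.4).

Put $H=1/\gamma$. Give the buyer the value $H^k$ with weight $H^{-k}$, and draw the signals from $P_k$. A report of $H^k$ wins with probability $x_k$ and pays $H^{k-1}$ upon winning. For a buyer with value $H^k$:

- truthful reporting yields $H^k(1-\gamma)/2$;
- a lower report yields at most $H^k(1/2-\gamma)$, by (A.4);
- a higher report yields at most $0$.

All incentive constraints hold strictly. Before normalizing the weights, revenue is $r\gamma/2=\sqrt r/128$. By (A.3), prices that depend on the signals earn at most $2\sum_s\max_kP_k(s)\le14$.

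**Step 2: symmetric bidders.** Let $\varepsilon$ be a small power of $1/2$. In this step, constants in $O(\cdot)$ may depend on $n$ and $r$. Each bidder has either a ***low*** value $\varepsilon^{r+1}\big(1+\frac u{r+1}\big)$ with $u\in\{0,\dots,r\}$, or a ***high*** value $H^k$ with $k\in\{1,\dots,r\}$. These values occupy $r+1$ scales.

For $\theta=1,\dots,r$, define
$$\phi_\theta(\text{low value }u)=\mu_\theta(u),\qquad\phi_\theta(H^k)=2^\theta\varepsilon^{r+1-k}\,\mathbf 1\{k\le\theta\},$$
and let
$$f(\mathbf v)\propto\sum_{\theta=1}^r(2H)^{-\theta}\varepsilon^{\theta-1}\prod_{i=1}^n\phi_\theta(v_i).$$
The ratio $\phi_{\theta+1}/\phi_\theta$ is nondecreasing and at most $2$ on the low values. It equals $2$ on $H,\dots,H^\theta$, and $\phi_\theta$ vanishes above $H^\theta$. So $\phi_\theta(v)$ is affiliated in $(\theta,v)$, and $f$ is affiliated and symmetric.

Before normalization, the weights of the profiles are as follows:

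- a profile with exactly one high value $H^k$ and low values $s$ has weight $\varepsilon^r\big(H^{-k}P_k(s)+O(\varepsilon)\big)$;
- a profile with several high values has weight $O(\varepsilon^{r+1})$;
- a profile with no high value has weight $O(1)$.

If exactly one report is high, run the mechanism of Step 1 for that bidder, using the other reports as signals. Otherwise keep the good. Low types gain nothing by reporting a high value, because all prices are at least $1$. A high type who reports a low value gets nothing. The beliefs of type $H^k$ converge to $P_k$ as $\varepsilon\to0$, so the strict incentive constraints of Step 1 continue to hold for small $\varepsilon$.

In units of $\varepsilon^r$, this mechanism earns $n\sqrt r/128+O(\varepsilon)$ before normalization. In the same units, the right side of (2) is at most $14n+O(\varepsilon)$, since low prices and profiles with several high values contribute only $O(\varepsilon)$. For small $\varepsilon$, we conclude that $\mathrm{BRev}/\mathrm{DRev}\ge\sqrt r/2000$. ∎
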